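# Critical slowdown of nonlinear elastic polymers in time-correlated random flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approach of a finitely extensible dumbbell to its stationary regime is analysed near the coil–stretch transition. Three classes of random flows are treated, which allow for finite correlation times, non-Gaussian statistics, anisotropy and mean shear. For long polymers, the slow relaxation rates are proved to be real and simple, and are calculated on both sides of the transition in terms of the Cramér function of the flow. The peak relaxation time grows as the squared logarithm of the maximum length. It is fixed, with no adjustable constant, by the variance of the stretching rate and the amplitude of the stationary distribution. For the Batchelor–Kraichnan flow the limiting relaxation time is obtained at every Weissenberg number.

## 1. Introduction

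Drag reduction and elastic turbulence both depend on the stresses exerted by stretched polymers. These stresses can follow a change in the flow only as fast as the distribution of extensions adjusts. The time of this adjustment is therefore a basic property of a polymer solution.

In a random flow the Weissenberg number is $Wi=\lambda\tau$, where $\lambda$ is the Lyapunov exponent and $\tau$ the elastic time of the molecule. Polymers unravel when $Wi$ exceeds one. The stationary theory of this transition is general. Between the equilibrium length $R_0$ and the maximum length $R_m$, the probability density function (p.d.f.) of the extension is a power law, whose exponent follows from the Cramér function of the flow (Balkovsky, Fouxon & Lebedev 2000; Chertkov 2000).

The theory of the transient is more limited. For the isotropic, white-in-time Batchelor–Kraichnan flow, Celani, Musacchio & Vincenzi (2005) solved the Hookean model and found that the relaxation time $T$ diverges as $Wi\to1^-$. Martins Afonso & Vincenzi (2005) treated the finitely extensible nonlinear elastic (FENE) model in the same flow and reduced $T$ to the root of a continued fraction. Their numerical solution showed a peak near $Wi=1$, which grows with $R_m$, and a decay fitted by $Wi^{-1}$. Butori & Tahraoui (2026) have since derived the underlying Fokker–Planck equation as a scaling limit.

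In time-correlated flows the p.d.f. obeys no closed equation, and the evidence for the peak comes from simulations. It was observed in a Gaussian flow by Celani, Puliafito & Vincenzi (2006) and in isotropic turbulence by Watanabe & Gotoh (2010). Picardo, Plan & Vincenzi (2023) found that equilibration depends on the time correlation and on the non-Gaussianity of the flow. They also analysed the evolving power law in the white-in-time case. To our knowledge, the height and shape of the peak have not been derived for a flow with finite correlation time.

Here we determine the whole slow spectrum for such flows, for a general elastic force, as $R_m/R_0\to\infty$. The derivation uses several established ideas:

- the splitting of Markov chains (Nummelin 1978; Athreya & Ney 1978; Ney & Nummelin 1987);
- bordered operators (Sjöstrand & Zworski 2007) and limit operators (Rabinovich, Roch & Silbermann 2004);
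- the extrapolated end point of neutron transport (Davison 1957).

The form of the result has precedents in the extreme eigenvalues of Toeplitz operators (Kac, Murdock & Szegő 1953; Widom 1958). The closest one in fluid mechanics is the inverse-square logarithmic correction to scalar decay rates, obtained through matched asymptotics by Haynes & Vanneste (2005).

Section 2 defines the model and states the results. In §3 the dynamics is reduced exactly to a one-dimensional integral equation, which is analysed in §4. Section 5 discusses the scope of the results.

## 2. Coil–stretch transition

In dimension $d\ge2$, the end-to-end vector of the dumbbell satisfies the Itô equation

$$d\mathbf R=(\sigma\,dt+d\mathsf Z)\,\mathbf R-\frac{f(R/R_m)}{\tau}\,\mathbf R\,dt+\sqrt{\frac{2R_0^2}{\tau}}\,d\mathbf W,\tag{2.1}$$

with reflection at $R=R_m$. The Brownian motion $\mathbf W$ is independent of the flow. The function $f$ is continuously differentiable and non-decreasing on $[0,1)$, with $f(0)=1$. This includes the FENE law $f(r)=1/(1-r^2)$ and the Marko–Siggia law.

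The velocity gradient belongs to one of three classes. None is required to be isotropic or to have zero mean.

(a) *Renewing flows.* Here $\mathsf Z=0$, and $\sigma$ takes independent, identically distributed values on successive intervals of equal length. These values have a continuous positive density on the traceless matrices and a finite exponential moment. An example is the flow of Musacchio & Vincenzi (2011).

(b) *Ornstein–Uhlenbeck flows.* Here $\mathsf Z=0$, and $\sigma$ is a stationary Ornstein–Uhlenbeck process with non-degenerate noise on the traceless matrices. An example is the model of Brunk, Koch & Lion (1997), used by Celani *et al.* (2006) and Picardo *et al.* (2023).

(c) *White-in-time flows.* Here $\sigma$ is constant and $\mathsf Z$ is a non-degenerate Brownian motion on the traceless matrices. This includes the Batchelor–Kraichnan flow, with or without mean shear.

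The unit of time is three renewal intervals in case (a) and is arbitrary otherwise. The system is observed at integer times.

For a fluid line element $\mathbf r(t)$, let

$$\Lambda(q)=\lim_{t\to\infty}t^{-1}\ln\langle|\mathbf r(t)|^q\rangle,\qquad\lambda=\Lambda'(0),\qquad\Delta=\Lambda''(0).$$

It is shown in §3.4 that $\Lambda$ is analytic near zero and that $\Delta>0$. We assume $\lambda>0$. For $Wi$ near one, define $q_\star$ by $\Lambda'(q_\star)=1/\tau$, and set

$$S=q_\star/\tau-\Lambda(q_\star),\qquad\Delta_\tau=\Lambda''(q_\star),\qquad L=\ln(R_m/R_0).$$

Thus $S$ is the Cramér function at the stretching rate $1/\tau$. The letters $c$ and $C$ denote positive constants independent of $L$.

### 2.1. Stationary regime

For large $L$ there is a unique stationary regime. At $Wi=1$ its p.d.f. has the form $A/R$ at intermediate extensions, with

$$A=\frac1{L+\ell_0}.\tag{2.2}$$

The constant $\ell_0$ depends only on the flow and on $f$. Precisely, for every smooth compactly supported $g$, the stationary average of $g(\ln(R/\sqrt{R_0R_m}))$ is $A\int g+O(e^{-cL})$.

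For FENE dumbbells in the Batchelor–Kraichnan flow,

$$\ell_0=-\tfrac12\left(\ln d+H_{d/2-1}+H_{d/2}\right),\qquad H_a=\int_0^1\frac{1-y^a}{1-y}\,dy.\tag{2.3}$$

This gives $\ell_0\simeq-0.85$ for $d=2$ and $\ell_0\simeq-1.50$ for $d=3$.

### 2.2. Relaxation to the stationary regime

The state of the system is $(\mathbf R,\xi)$, where $\xi=\sigma$ in case (b) and $\xi$ is absent otherwise. Let $P$ be its transition operator over unit time, acting on functions bounded by a multiple of $1+|\xi|^2$. A *relaxation rate* is a number $\mu$, with $|\mathrm{Im}\,\mu|\le\pi$, such that $e^{-\mu}$ is in the spectrum of $P$. We define $1/T$ as the infimum of $\mathrm{Re}\,\mu$ over the non-zero rates.

**Main result.** *There are positive constants $\delta,\mu_\star,L_0$ and a continuous function $\ell(\tau)$, with $\ell(1/\lambda)=\ell_0$, such that the following hold for $|Wi-1|\le\delta$ and $L\ge L_0$.*

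*(i) The rates with $\mathrm{Re}\,\mu<\mu_\star$ are real and simple, and their number is of order $L$. Writing them as $0=\mu_0<\mu_1<\cdots$, one has, uniformly in $\tau$ and $n\ge1$,*

$$\boxed{\ \mu_n=S+\frac{\pi^2n^2\Delta_\tau}{2\,[L+\ell(\tau)]^2}+O\!\left(\frac{n^4}{L^4}\right).}\tag{2.4}$$

*(ii) If initially $R\le R_0$, independently of the flow, the total-variation distance between the distribution of $R$ and its stationary form is asymptotic to a positive multiple of $e^{-t/T}$, with $T=1/\mu_1$.*

*In addition, $T$ remains bounded as $L\to\infty$, uniformly for $Wi$ in any compact subset of $(0,1)\cup(1,\infty)$.*

Equation (2.4) follows from a sharper condition, (4.6), whose error is a power of $R_0/R_m$.

Consider the maximum of $T$ over any fixed compact interval of positive $Wi$ with 1 in its interior. Its height and position are

$$T_{\max}=\frac{2(L+\ell_0)^2}{\pi^2\Delta}+o(L),\qquad Wi_{\max}=1+o(L^{-3/2}).\tag{2.5}$$

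For $Wi-1=O(1/L)$ the peak is Lorentzian:

$$\frac{T}{T_{\max}}=\left[1+\left(\frac{\lambda L(Wi-1)}{\pi\Delta}\right)^2\right]^{-1}+o(1).\tag{2.6}$$

At $Wi=1$, equations (2.2) and (2.4) give a relation that contains no unknown constant:

$$T=\frac{2}{\pi^2\Delta A^2}+O(1).\tag{2.7}$$

In the Batchelor–Kraichnan flow $\Lambda(q)=\lambda q(q+d)/d$. Hence

$$\frac\tau T=\frac{d(Wi-1)^2}{4Wi}+\frac{\pi^2Wi}{d(L+\ell)^2}+O(L^{-4}),\qquad\frac{T_{\max}}\tau=\frac d{\pi^2}(L+\ell_0)^2+o(L).$$

For this flow, with the FENE force and $d=2,3$, the whole range of $Wi$ can be covered. Let $T$ now be the reciprocal of the lowest non-zero decay rate of the Fokker–Planck equation for $R$; by (ii), the two definitions agree near the transition. Then, for all $R_0$ and $R_m$,

$$\frac\tau T\ \ge\ \begin{cases}2-2Wi\,(d+2)/d,&Wi\le d/(d+4),\\[2pt] d(Wi-1)^2/(4Wi),&Wi\ge d/(d+4).\end{cases}\tag{2.8}$$

Equality is reached as $L\to\infty$. For $Wi<1$ this limit is the Hookean rate of Celani *et al.* (2005). Moreover, $\lambda T\to4/d$ as $Wi\to\infty$ at fixed $L$. This proves the law $T/\tau\propto Wi^{-1}$ fitted by Martins Afonso & Vincenzi (2005) and gives its coefficient.

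## 3. Renewal equation

### 3.1. Auxiliary models

Let $U$ be the convex potential of $f(R/R_m)\mathbf R$, with $U(0)=0$ and $U=\infty$ for $R>R_m$. Write $-d\boldsymbol\Phi$ for the elastic term of (2.1) together with the reflection. Then

$$(\mathbf R-\mathbf Y)\cdot d\boldsymbol\Phi\ge\tau^{-1}[U(\mathbf R)-U(\mathbf Y)]\,dt\tag{3.1}$$

for every continuous path $\mathbf Y$. With this interpretation, and Lipschitz remaining coefficients, the equation has a unique strong solution (Cépa 1998; Pardoux & Răşcanu 2014, ch. 4).

Set $x=\ln(R/R_0)+3$ and associate the interval $I=[0,L]$ with (2.1). Three auxiliary models are needed:

- the *coil model* has $R_m=\infty$ and $I=[0,\infty)$;
- the *stretched model* has no thermal noise and $I=(-\infty,L]$;
- the *bulk model* has both modifications and $I=\mathbb R$.

In each model, $\chi$ is the point nearest to $x$ among the points of $I$ at distance at least 1 from its ends. The estimates of §§3.2–3.3 are uniform over the four models, over large $L$, and over $\tau$ in a compact subset of $(0,\infty)$.

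In case (b) there are a quadratic function $V(\xi)\ge1$, comparable to $1+|\xi|^2$, and a closed ball $\mathcal C$ such that $PV\le\theta V+C\,1_{\mathcal C}$ with $\theta<1$. In the other cases put $V=1_{\mathcal C}=1$.

### 3.2. Regeneration

*If initially $\xi\in\mathcal C$, the law of the state at time 1 has a density bounded below on the set $|x-\chi|\le2$, $\xi\in\mathcal C$, for all orientations. Here $\chi$ refers to the initial state.*

To prove this, rescale lengths so that $x=\chi$ corresponds to $R=1$. The target is then the annulus $e^{-2}\le R\le e^2$, and $R_0\le e^2$, $R_m\ge e^4$. There are three possibilities:

- $R(0)=1$;
- $R(0)<1$ and $R_0=e^2$;
- $R(0)>1$, $R_m=e^4$ and $R_0\le e^{4-L}$.

The parameters $R_0,1/R_m,\tau$ range over a compact set.

Consider case (c). While $R>1$, (3.1) gives $d\ln R\le C\,dt+dM$, where the martingale $M$ has a quadratic-variation rate bounded above and below. The set $R\le1$ is therefore reached before time $1/2$ with probability at least $c$.

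The diffusion is uniformly elliptic, with smooth diffusion matrix and bounded drift, on $e^{-3}<R<e^3$. The same is true on $R<e^3$ when $R_0=e^2$. For such a diffusion, killed at the boundary, the transition density is bounded below on compact subsets for times in $[1/2,1]$ (Aronson 1968). The strong Markov property gives the claim.

In cases (a) and (b), divide the unit interval into thirds. After the first third, with probability at least $c$, one has $\xi\in\mathcal C$ and

$$c\le R\le\min\{e^4,(1-c)R_m\}.$$

Indeed, these inequalities hold strictly for $\sigma=0$ and $\mathbf W=0$; if $R(0)=0$, take a small linear path for $\mathbf W$ instead. For $R(0)\le1$ they persist under small changes of $\sigma$ in $L^1$ and of $\mathbf W$ in the uniform norm, and compactness makes the probability uniform. For $R(0)>1$, (3.1) and Itô's formula bound the mean-square deviation from the unperturbed path by $C(R_0^2+\int|\sigma|dt)$. For large $L$ this is small with probability at least $c$.

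Now fix such a state and a target point, and take the first axis along the target. With $\mathbf W=0$, a constant antisymmetric $\sigma$ turns $\mathbf R$ onto this axis during the second third. A suitable multiple of $\mathsf D=\mathrm{diag}(1,-1,0,\dots)$ then brings it to the target. This path avoids $R=0$ and $R=R_m$.

Add to $\sigma$ the matrix

$$\vartheta(t)\Big[\eta_1\mathsf D+\sum_{i\ge2}\eta_i\,\mathbf e_i\mathbf e_1^{\mathsf T}\Big],$$

where $\vartheta\ge0$ is non-zero and supported in the last third. The linearised equation is diagonal, so $\partial\mathbf R(1)/\partial\boldsymbol\eta$ is diagonal with positive entries. The map $\boldsymbol\eta\mapsto\mathbf R(1)$ depends continuously, in $C^1$, on the initial state, the parameters, $\sigma\in L^1$ and $\mathbf W$. For all nearby data it therefore maps a small ball diffeomorphically, with bounded Jacobian, onto a set containing a fixed neighbourhood of the target.

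In case (a), take $\vartheta=1$ on the last third. Then $\boldsymbol\eta$ consists of $d$ coordinates of the last matrix and has a positive conditional density. In case (b), take $\vartheta$ smooth and condition on $\xi(1)\in\mathcal C$, whose density is bounded below. The resulting Gaussian bridge has full support in $L^1$. It is the sum of the matrix above, with non-degenerate Gaussian $\boldsymbol\eta$, and an independent remainder.

In both cases the nearby data have positive probability. The lower bound thus holds locally, and by compactness everywhere.

### 3.3. The one-dimensional kernel

Let $\rho$ be a smooth even probability density that is positive exactly on $(-1,1)$. For a function $g$ of the state and $x\in I$, define $\mathcal Eg(x)$ as the average of $g$ when the log-extension has density $\rho(\cdot-x)$, the orientation is uniform, and $\xi$ is uniform on $\mathcal C$. For a function $u$ on $I$, put

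$$\mathcal Du(\mathbf R,\xi)=c_0\,1_{\mathcal C}(\xi)\int\rho(y-\chi)\,u(y)\,dy.$$

By §3.2, $c_0>0$ can be chosen so that $Q=P-\mathcal{DE}\ge\mathcal{DE}$.

On functions of $\xi$ alone, $Q$ is independent of the polymer, and $Q1=1-c_01_{\mathcal C}$. Adding a large constant to $V$ therefore gives $QV\le\theta V$ with a new $\theta<1$.

Let $k_n(x,y)$ be the kernel of $K_n=\mathcal EQ^{n-1}\mathcal D$, extended by zero for $y\notin I$. *There is $\beta>0$ such that*

$$k_n+|\partial_xk_n|\le Ce^{-\beta n-\beta|x-y|},\qquad|k_n-\tilde k_n|\le C\epsilon^\beta e^{-\beta n-\beta|x-y|}.\tag{3.2}$$

The tilde denotes a second model. It is obtained by removing the thermal noise ($\epsilon=e^{-x}$), by setting $R_m=\infty$ ($\epsilon=e^{x-L}$), or by changing $\tau$ ($\epsilon=|\tau-\tilde\tau|$).

For the proof, let $N=\int_0^n|\sigma|dt$, and let $\mathcal M$ denote any bound of the form $e^{C(n+N)}$. If $\xi(0)$ lies in $\mathcal C$ or is stationary, then $\langle e^{\gamma N}\rangle\le C^n$ for small $\gamma$. This follows from independence in case (a) and from Gaussian concentration in case (b). Consequently, a conditional bound $\min(1,\mathcal M\epsilon)$ given $\sigma$ has average at most $C^n\epsilon^{\gamma}$, after $\gamma$ is reduced.

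Apply Itô's formula to a smoothed version of $\chi$. Its gradient vanishes near the ends, so its drift is $O(1+|\sigma|)$ and its noise is bounded. Hence

$$\langle e^{|\chi(n)-\chi(0)|}\mid\sigma\rangle\le\mathcal M.\tag{3.3}$$

The mass given by $Q^n$ to the set $|\chi-y|\le1$ is thus at most $C^ne^{-\gamma|\chi(0)-y|}$, since $Q\le P$. It is also at most $C\theta^n$. A geometric mean with small weight on the first bound gives

$$Q^n1_{\{|\chi-y|\le1\}}\le Ce^{-\beta n-\beta|\chi(0)-y|}\tag{3.4}$$

for $\xi(0)\in\mathcal C$, and also on average over stationary $\xi(0)$. The first estimate in (3.2) follows, because $\partial_x$ acts only on $\rho$.

For the second estimate, assume that $\epsilon$ is small. Run both models with the same noises from the same state, rescaled to have extension of order one. Taking $\mathbf Y=0$ in (3.1) bounds the conditional means of $\sup_{t\le n}R^2$ and $\int_0^nU\,dt$ by $\mathcal M$. If the models have the same $R_m$, (3.1) also gives

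$$(\mathbf R-\tilde{\mathbf R})\cdot(d\boldsymbol\Phi-d\tilde{\boldsymbol\Phi})\ge(\tau^{-1}-\tilde\tau^{-1})[U(\mathbf R)-U(\tilde{\mathbf R})]\,dt.$$

Itô's formula and Gronwall's inequality then bound the conditional mean of $|\mathbf R-\tilde{\mathbf R}|^2$ by $\mathcal M\epsilon$.

To remove $R_m$, stop the process when $R=\epsilon^{-1/4}$. This happens before time $n$ with conditional probability at most $\mathcal M\epsilon^{1/2}$, and until then the nonlinear part of the force is $O(\epsilon^{1/2})$. In all three cases, therefore,

$$\langle\min(1,|\mathbf R(n)-\tilde{\mathbf R}(n)|)\mid\sigma\rangle\le\mathcal M\epsilon^{1/2}.$$

By this and (3.3), outside an event of conditional probability $\mathcal M\epsilon^{1/8}$ one has $|\chi(n)-x|\le\frac18|\ln\epsilon|$ and $|\mathbf R(n)-\tilde{\mathbf R}(n)|\le\epsilon^{1/4}$. These inequalities imply $|\chi(n)-\tilde\chi(n)|\le C\epsilon^{1/8}$.

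The kernel of $\Pi_n=\mathcal EP^{n-1}\mathcal D$ is $c_0\langle1_{\mathcal C}\,\rho(y-\chi)\rangle$, evaluated at time $n-1$. It is therefore bounded by $C^ne^{-\gamma|x-y|}$, and differs between the two models by at most $C^n\epsilon^\gamma$. We may take $\gamma<\beta$. The identity

$$\mathcal EP^n=\mathcal EQ^n+\sum_{j=1}^nK_j\,\mathcal EP^{n-j}\tag{3.5}$$

gives $K_n=\Pi_n-\sum_{j<n}K_j\Pi_{n-j}$. By induction, $|k_n-\tilde k_n|\le C^n\epsilon^\gamma$ with a larger $C$. A geometric mean with the first estimate, and a reduction of $\beta$, complete the proof of (3.2). Through (3.5), the same comparison applies to $\mathcal EQ^ng$ for a smooth compactly supported function $g$ of $\chi$.

For $\mathrm{Re}\,\mu$ below a small positive constant, define

$$G=(1-e^\mu Q)^{-1},\qquad K=e^\mu\mathcal EG\mathcal D=\sum_{n\ge1}e^{\mu n}K_n.$$

Then

$$(1-e^\mu P)^{-1}=G+e^\mu G\mathcal D\,(1-K)^{-1}\mathcal EG.\tag{3.6}$$

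The operator $K$ is compact on $C[0,L]$. The rates in this half-plane are thus the values of $\mu$ for which the scalar equation $u=Ku$ has a non-zero solution. The corresponding eigenfunction of $P$ is $G\mathcal Du$.

The function $K1=m(\mu)$ is independent of $x$, with $m(0)=1$ and $\bar n=m'(0)\ge1$. Also, $k_1(x,y)>0$ for $|y-\chi(x)|<1$. This has two consequences.

First, at $\mu=0$ there is a *minimum principle*: a continuous real function with $u\ge Ku$ that attains its minimum is constant. Indeed, the set of minimum points is both open and closed.

Second, $K_2\ge K_1^2$, so $k_1$ and $k_2$ both exceed $c$ for $|y-\chi(x)|\le1/4$. In the uniform norm, therefore,

$$\|K\|_\infty\le m(\mathrm{Re}\,\mu)-c\left(|e^\mu|+|e^{2\mu}|-|e^\mu+e^{2\mu}|\right).\tag{3.7}$$

Given any disc centred at zero, all rates with sufficiently small real part lie in it, uniformly in $L$.

### 3.4. The bulk symbol

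Write $K^c,K^s,K^0$ for the operators of the coil, stretched and bulk models. The last is a convolution, with $K^0e^{qx}=\hat k(q,\mu)e^{qx}$. The symbol $\hat k$ is analytic for $|\mathrm{Re}\,q|<\beta$. It decays rapidly as $|\mathrm{Im}\,q|\to\infty$, because it contains the transform of $\rho$ as a factor.

In the bulk model $\mathbf R=e^{-t/\tau}\mathbf r$. For small real $q$, (3.6) expresses $\sum_ne^{\mu n}\langle R(n)^q\rangle$ as an analytic function plus a term with denominator $1-\hat k(q,\mu)$. The numerator is analytic by (3.4), and positive for real $\mu$. Since $k_1\ne0$, the only singularity on the circle of convergence is a simple pole. Thus $\Lambda(q)$ exists, and the root of $\hat k(q,\mu)=1$ near $\mu=0$ is

$$\mu=q/\tau-\Lambda(q).\tag{3.8}$$

The implicit function theorem shows that $\Lambda$ is analytic. Differentiating (3.8) shows that the kernel of $K^0$ at $\mu=0$ is a probability density with mean $\bar n(\lambda-1/\tau)$. At $Wi=1$ its variance is $\bar n\Delta$, so $\Delta>0$.

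Call $(\mu,\tau)=(0,1/\lambda)$ the *critical point*. There $1-\hat k$ has a double zero at $q=0$ and no other zero on the imaginary axis. Hence there is $b\in(0,\beta/8]$ such that, near the critical point, $1-\hat k$ has exactly two zeros in $|\mathrm{Re}\,q|\le4b$. They are the small roots $q_\pm=p\pm i\omega$ of (3.8). We restrict the neighbourhood so that $|q_\pm|\le b/20$.

The functions $p$ and $\omega^2$ are analytic in $\mu$, and

$$\mu=S+\tfrac12\Delta_\tau\omega^2+O(\omega^4).\tag{3.9}$$

The ratio $q_+q_-/\mu$ is analytic and equals $2/\Delta$ at the critical point. We denote by $\mathcal V$ the space of solutions of $v''-2pv'+q_+q_-v=0$.

## 4. Relaxation time

Let $\|u\|=\sup e^{-bx}|u(x)|$. The properties of the kernels established above are symmetric under $x\mapsto L-x$, so each statement in §§4.1–4.2 has a mirror image. The end of the stretched model is henceforth placed at the origin.

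### 4.1. Solutions on a half-line

*Near the critical point, if $\|u\|<\infty$ and $(1-K^c)u$ has compact support, then*

$$u=v+O(e^{-4bx})\quad\text{for a unique }v\in\mathcal V.\tag{4.1}$$

Extend $u$ by zero. By (3.2), $g=(1-K^0)u$ is $O(e^{-7b|x|})$. With $\hat g(q)=\int ge^{-qx}dx$, Laplace inversion gives

$$u(x)=g(x)+\frac1{2\pi i}\int_{\mathrm{Re}\,q=4b}\frac{\hat k\,\hat g}{1-\hat k}\,e^{qx}\,dq.\tag{4.2}$$

Moving the contour to $\mathrm{Re}\,q=-4b$ proves (4.1), with $v$ equal to the same integral around $|q|=b$. If $u$ and its source are analytic in $\mu$ and continuous in $\tau$, so is $v$.

At the critical point two further properties hold.

*(A) A bounded continuous real function with $u\ge K^cu$ is constant.* The function $w=\sqrt{1+x}$ satisfies $K^cw<w$ for $x>x_0$. This is because the bulk kernel has zero mean and positive variance, while $K^c-K^0$ is exponentially small. For every $\epsilon>0$, the function $u+\epsilon w$ therefore has its minimum in $[0,x_0]$. Letting $\epsilon\to0$ shows that $u$ attains its infimum, and the minimum principle applies.

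*(B) If $u=K^cu$ and $\|u\|<\infty$, then $u$ is constant.* We may take $u$ real. By (4.1) it is asymptotically affine. If its slope is zero, (A) applies. Otherwise $u$ or $-u$ attains a minimum.

### 4.2. A uniform estimate

Fix $M$, and let $\varphi$ be any function on $[0,L]$ with

$$0\le\varphi\le Me^{-\beta(L-x)},\qquad|\varphi'|\le M,\qquad\varphi(L)\ge1.$$

*Near the critical point and for large $L$, every continuous $u$ and every $s\in\mathbb C$ satisfy*

$$\|u\|+e^{-bL}|s|\le C\left(\|(1-K)u-s\varphi\|+|u(0)|\right).\tag{4.3}$$

Suppose not. Then there is a sequence approaching the critical point, with $L_j\to\infty$, along which the left side equals one and the bracket tends to zero. The norm $\|u_j\|$ stays away from zero, since $\|\varphi\|\ge e^{-bL}$.

Let this norm be attained at $x_j$, and consider $e^{-bx_j}u_j(x_j+\cdot)$. By (3.2), these functions are locally equi-Lipschitz up to a vanishing error. A subsequence converges to a non-zero function $w=O(e^{bx})$. The rescaled source disappears unless $L_j-x_j$ is bounded. There are three cases.

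1. If $x_j$ is bounded, then after a translation $w=K^cw$ and $w(0)=0$. Property (B) gives $w=0$.
2. If $x_j\to\infty$ and $L_j-x_j\to\infty$, then $w=K^0w$. Since $1-\hat k\ne0$ on $\mathrm{Re}\,q=b$, Wiener's lemma gives $w=0$.
3. If $L_j-x_j$ is bounded, then $(1-K^s)w=s\varphi_\infty$ with $\varphi_\infty\ge0$, and $w\to0$ at $-\infty$. Multiply by a phase so that $s\ge0$. The mirror image of (A), applied to the real and imaginary parts, gives $w=0$.

Each case is a contradiction, which proves (4.3).

By the Fredholm alternative, the problem $(1-K)u-s\varphi=g$, with $u(0)$ prescribed, has a unique solution $(u,s)$. Let $L\to\infty$ at the critical point. The source $s\varphi$ disappears, and (4.3) yields a solution of $(1-K^c)u=g$ with $u(0)$ prescribed, for every continuous $g$ with $\|g\|<\infty$. This solution is unique by (B).

By (3.2) and a Neumann series, the half-line problem remains uniquely solvable near the critical point. Its solution is analytic in $\mu$ and continuous in $\tau$.

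### 4.3. The eigenvalue equation

Fix a smooth function $\varphi\ge0$ on $(-\infty,0]$, supported in $[-1,0]$, with $\varphi(0)=1$. Define three half-line solutions by

$$(1-K^c)u_c=0,\qquad(1-K^s)u_s=0,\qquad(1-K^s)u_\varphi=\varphi,$$

with $u_c(0)=u_s(0)=1$ and $u_\varphi(0)=0$. Let $v_c,v_s,v_\varphi\in\mathcal V$ be their asymptotic forms.

At $\mu=0$ one has $u_c=u_s=v_c=v_s=1$ for every $\tau$. There are therefore functions $a_c,a_s$, analytic in $\mu$ and continuous in $\tau$, such that

$$v_c'(0)=-q_+q_-a_c\,v_c(0),\qquad v_s'(0)=q_+q_-a_s\,v_s(0).\tag{4.4}$$

At the critical point $v_\varphi'(0)\ne0$, since otherwise $u_\varphi$ would be bounded and would violate (A). Hence $v_s$ and $v_\varphi$ form a basis of $\mathcal V$ nearby, and

$$v_c(x)=\alpha\,v_s(x-L)+s_0\,v_\varphi(x-L),\qquad\alpha,s_0=O(e^{bL/10}).$$

Solving for $s_0$ with (4.4), we find that it equals a factor independent of $L$, bounded above and below in modulus, times

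$$q_+q_-\,\frac{A_+e^{q_+L}-A_-e^{q_-L}}{q_+-q_-},\qquad A_\pm=(1+a_cq_\pm)(1-a_sq_\mp).$$

Define

$$\ell(\mu,\tau)=\frac{\ln A_+-\ln A_-}{q_+-q_-}.$$

This expression is symmetric in $q_\pm$, so it is analytic in $\mu$. It is real for real $\mu$, and at the critical point it equals $\ell_0:=a_c+a_s$. We obtain

$$s_0=\mu\,\Gamma\,e^{pL}\,\frac{\sin[\omega(L+\ell)]}{\omega},$$

where $\Gamma(\mu,\tau)$ is analytic in $\mu$ and bounded above and below in modulus.

Now let $(u,s)$ solve the exact problem $(1-K)u=s\,\varphi(\cdot-L)$, $u(0)=1$. Compare $u$ with

$$\bar u(x)=u_c(x)+\alpha u_s(x-L)+s_0u_\varphi(x-L)-v_c(x).$$

By (4.1), $\bar u$ differs from $u_c$ by $O(e^{bL/10-4b(L-x)})$. It differs from $(\alpha u_s+s_0u_\varphi)(x-L)$ by $O(e^{-4bx})$. Use the first fact for $x\le L/2$ and the second for $x\ge L/2$, together with (3.2). This gives, uniformly on $I$,

$$|(1-K)\bar u-s_0\varphi(\cdot-L)|+|\bar u(0)-1|\le Ce^{-19bL/10}.$$

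Estimate (4.3) now yields

$$|s-s_0|+\|u-u_c\|\le Ce^{-9bL/10}.\tag{4.5}$$

Both $s$ and $s_0$ are analytic and vanish at $\mu=0$. By the maximum modulus principle, the same bound holds for $(s-s_0)/\mu$. Thus

$$s=\mu\,\Gamma\,e^{pL}\left[\frac{\sin[\omega(L+\ell)]}{\omega}+O(e^{-bL/2})\right].$$

The rates are exactly the zeros of $s$. Indeed, if $(w_g,s_g)$ solves the problem of §4.2 with source $g$ and $w_g(0)=0$, then

$$(1-K)^{-1}g=w_g-\frac{s_g}{s}\,u.$$

By (3.6), a simple zero of $s$ gives a simple pole with residue of rank one, and hence a simple eigenvalue of $P$.

Put $\zeta=\omega(L+\ell)$. By (3.9), $\zeta^2$ is a holomorphic coordinate on a fixed disc of $\mu$ when $L$ is large, and $|\zeta|\le CL$ there. Outside the discs $|\zeta-n\pi|<e^{-bL/3}$, $n\ne0$, the sine term dominates the error. Rouché's theorem gives one simple zero in each such disc. This zero is real, because $s$ is real for real $\mu$.

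The zero $\mu=0$ is also simple, because $\zeta^2\le0$ there. The non-zero rates therefore satisfy

$$\omega(\mu_n)\,[L+\ell(\mu_n,\tau)]=n\pi+O(e^{-bL/3}),\qquad n=1,2,\dots\tag{4.6}$$

Choose $\mu_\star$ so that (3.7) excludes all other rates with $\mathrm{Re}\,\mu<\mu_\star$, and choose $\delta$ so that $S\le\mu_\star/2$. Set $\ell(\tau)=\ell(S,\tau)$. Since $\ell(\mu_n,\tau)-\ell(\tau)=O(\omega^2)$, equations (3.9) and (4.6) give (2.4). This proves (i), and also the existence and uniqueness of the stationary regime.

### 4.4. Relaxation of the extension and its peak

To prove (ii), we must show that the mode $\mu_1$ contributes to the distribution of $R$. Let $\pi_0$ be the initial law and $g$ the indicator of $R\ge e^{-4}R_m$. By (3.6), the singular part of $\sum_ne^{\mu n}\pi_0P^ng$ is contained in

$$\nu\left((1-K)^{-1}\mathcal EGg\right),\qquad\nu=e^\mu\pi_0G\mathcal D.$$

Its residue at $\mu_1$ is a non-zero multiple of $\nu(u)\,s_{\mathcal EGg}$.

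By (3.4), $\nu$ has density $O(e^{-\beta x})$, and its mass is $1+O(\mu)$. Together with (4.5) and $\|u_c-1\|=O(\mu)$, this gives $\nu(u)\ne0$ in a small enough neighbourhood of the critical point.

For real $\mu$, (3.4) also shows that $\mathcal EGg$ is an admissible $\varphi$ in (4.3), with $M$ independent of $L$. If $s_{\mathcal EGg}$ vanished, there would be a solution of $(1-K)w=\mathcal EGg$ with $w(0)=0$. This contradicts (4.3) with $s=1$. The residue is therefore non-zero, and (ii) follows from the spectral decomposition of $P$.

We next show that $T$ is bounded away from the transition. Otherwise, by (3.7), there are non-zero rates $\mu^{(j)}\to0$ with $L_j\to\infty$ and $Wi_j\to Wi\ne1$. By mirror symmetry assume $Wi<1$. The bulk kernel then has negative mean, so $b$ can be chosen anew with $\hat k(q,0)<1$ for $0<q\le2b$.

The eigenfunctions $u_j$ are not constant, since $m(\mu^{(j)})\ne1$. Normalise $w_j=u_j-u_j(0)$ so that $\|w_j\|=1$. Then $(1-K)w_j$ is a constant, and evaluation at $x=0$ shows that it is bounded.

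Repeat the limit argument of §4.2. In cases 2 and 3 the rescaled constant disappears. Case 2 is excluded by $|\hat k|<1$ on $\mathrm{Re}\,q=b$, and case 3 by the minimum principle. In case 1, $(1-K^c)w$ is a constant, which may be taken non-negative. The proof of (A), with $e^{2bx}$ in place of $\sqrt{1+x}$, then gives $w=w(0)=0$. This contradiction completes the proof of the main result.

For large $L$ the maximum of $T$ thus lies in $|Wi-1|\le\delta$. With $y=1/\tau-\lambda$, one has

$$S=\frac{y^2}{2\Delta}+O(y^3),\qquad\Delta_\tau=\Delta+O(y).$$

Comparing (2.4) at the maximum with its value at $y=0$ gives $y^2\le C(|y|L^{-2}+L^{-3})$. Hence $y=O(L^{-3/2})$ and $\ell(\tau)\to\ell_0$. The same comparison then gives $y^2=o(L^{-3})$ and (2.5). The expansions above also give (2.6).

### 4.5. The stationary amplitude

Set $Wi=1$ and $\mu=0$. Let $g$ be the test function of §2.1; by linearity we may assume $\int g=1$. If $\psi$ is the invariant probability of $K$, the stationary law is $\psi\mathcal EG/\bar n$. We therefore need $\psi(F)/\bar n$, where $F=\mathcal EGg$.

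By §3.3, $F=F^0+O(e^{-cL})$, where $F^0$ is computed in the bulk model. Translation invariance gives $\int F^0dx=\bar n$. Formula (4.2) provides a solution of $(1-K^0)z=F^0$ that decays exponentially to the left of $L/2$. To the right it approaches, exponentially, an affine function of slope $-2/\Delta$.

Let a dot denote $\partial_\mu$ at zero. Differentiating the half-line equations gives

$$(1-K^c)\dot u_c=(1-K^s)\dot u_s=\bar n.$$

The equation defining $\mathcal V$, together with (4.4), gives

$$\dot v_c'(x)=-\frac2\Delta(x+a_c),\qquad\dot v_s'(x-L)=-\frac2\Delta(x-L-a_s).$$

These slopes differ by $2(L+\ell_0)/\Delta$. Consider

$$w(x)=\dot u_c(x)+(\dot u_s-\dot v_s)(x-L)-(L+\ell_0)\,z(x).$$

Up to errors $O(e^{-cL})$, this equals $\dot u_c$ for $x\le L/4$, and $\dot u_s(x-L)$ plus a constant for $x\ge3L/4$. In between it equals $\dot v_c-(L+\ell_0)z$, and $(1-K^0)\dot v_c=\bar n$. Therefore

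$$(1-K)w=\bar n-(L+\ell_0)F+O(e^{-cL})$$

on all of $I$. Integration against $\psi$ gives (2.2), and (2.7) follows.

### 4.6. The Batchelor–Kraichnan flow

Put $\kappa=Wi/d$ and $B=R_0^2+\kappa R^2$. For the FENE force, Martins Afonso & Vincenzi (2005) obtained

$$\mathcal P_{\rm st}\propto R^{d-1}B^{-h}(1-R^2/R_m^2)^h,\qquad h=[2(\kappa+R_0^2/R_m^2)]^{-1}.$$

The generator of $R$, in units of $1/\tau$, is $\mathcal Lu=(\mathcal P_{\rm st}Bu')'/\mathcal P_{\rm st}$, with zero flux at both ends.

At $Wi=1$ one has $h=d/2+O(e^{-2L})$. Normalise the density to equal $1/R$ at intermediate extensions; its total mass is then $L+\ell_0+o(1)$. The two ends contribute

$$\int_0^X\frac{t^{d-1}\,dt}{(1+t^2)^{d/2}}=\ln X-\tfrac12H_{d/2-1}+o(1),\qquad\int_\epsilon^1(1-t^2)^{d/2}\frac{dt}t=-\ln\epsilon-\tfrac12H_{d/2}+o(1),$$

with $t=R/(\sqrt d\,R_0)$ and $t=R/R_m$ respectively. Their sum gives (2.3).

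For (2.8) we use the test-function method of Chen & Wang (1997). Let

$$q=\min\{2,(1-Wi)/(2\kappa)\},\qquad u'=RB^{q/2-1}.$$

Direct differentiation gives

$$-\frac{(\mathcal Lu)'}{u'}=q[1-\kappa(q+d)]+(2-q)(1-\kappa q)\frac{R_0^2}B+(f-1)\left[2f+2+(q-2)\frac{\kappa R^2}B\right].\tag{4.7}$$

Since $-d/2<q\le2$ and $\kappa q<1$, the last two terms are non-negative for $d=2,3$. The first term is the right side of (2.8).

The first non-constant eigenfunction $\phi$ is bounded and changes sign once. The flux $J=\mathcal P_{\rm st}B\phi'$ satisfies $J'=-(\tau/T)\mathcal P_{\rm st}\phi$ and vanishes at both ends. It therefore has one sign, and is $O((R_m-R)^{h+1})$ near $R_m$. Two integrations by parts, with vanishing boundary terms, give

$$-\int J(\mathcal Lu)'\,dR=\frac\tau T\int Ju'\,dR.$$

Thus $\tau/T$ is a weighted average of (4.7), which proves (2.8).

It remains to establish the limits. For $Wi<d/(d+4)$ the Hookean p.d.f. has a finite fourth moment. By dominated convergence, the Rayleigh quotient of $R^2-\langle R^2\rangle$ tends to $2-2\kappa(d+2)$ as $L\to\infty$.

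For $Wi\ge d/(d+4)$, take two disjoint intervals of $x$, each of fixed length $X$, in the range $R_0/\sqrt\kappa\ll R\ll R_m$. Such intervals exist if either $L$ or $Wi$ tends to infinity. On them $B\simeq\kappa R^2$ and $R\mathcal P_{\rm st}\propto e^{(d-1/\kappa)x}$, with relative errors tending to zero.

On each interval use the test function $e^{-(d-1/\kappa)x/2}\sin[\pi(x-x_0)/X]$, where $x_0$ is the left end. The min–max principle gives

$$\frac\tau T\le\kappa\left[\frac{(d-1/\kappa)^2}4+\frac{\pi^2}{X^2}\right](1+o(1)).$$

Letting $X\to\infty$ shows that (2.8) is sharp as $L\to\infty$, and that $\lambda T\to4/d$ as $Wi\to\infty$.

## 5. Summary and discussion

We have calculated the slow relaxation spectrum of a finitely extensible dumbbell near the coil–stretch transition, without requiring the flow to be isotropic, Gaussian or white in time. The logarithm of the extension behaves as a random walk on an interval of length $L+\ell$. Thermal noise and nonlinear elasticity enter (2.4) only through the offset $\ell$. The other coefficients are determined by the statistics of fluid line elements.

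The Cramér function, already known to fix the stationary power law, thus also controls the dynamics on both sides of the transition. At given $L$ and to leading order, $\lambda T_{\max}$ is proportional to $\lambda/\Delta$, while the width of the peak is proportional to $\Delta/\lambda$. This ratio is the only way in which time correlation, non-Gaussianity and mean shear affect the leading-order peak.

The results suggest two tests for experiments and simulations. A plot of $\sqrt{T_{\max}}$ against $\ln(R_m/R_0)$ should approach a straight line of slope $\sqrt{2/\Delta}/\pi$. For a single polymer species, (2.7) predicts the critical relaxation time from the stationary p.d.f. and the variance of the stretching rate.

The limit $L\to\infty$ is taken for a fixed flow, and the constants $\delta$ and $L_0$ have not been evaluated. Since the expansion is in powers of $1/L$, its accuracy for $R_m/R_0$ between 10 and 100 remains to be assessed numerically. The derivation covers passive dumbbells with constant drag in flows of classes (a)–(c). Its extension to Navier–Stokes turbulence would require a substitute for the regeneration property of §3.2.
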